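\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Strong solutions for self-interacting Brownian motions: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a Brownian motion. We consider a motion $X$ on the line, driven by $B$, which meets the resistance $\rho(L_t^y)$ at the point $y$, where $L$ is its own local time, and which is also perturbed by functions of its running maximum and minimum. Constant $\rho$ gives perturbed Brownian motion. In that case we prove strong existence and pathwise uniqueness for all Lipschitz perturbations with slopes bounded away from $1$ from above, extending the theorem of Davis and Chaumont--Doney beyond linear perturbations. For every nonconstant $\rho$ we prove that there is no strong solution. More precisely, two conditionally independent copies with the same past and the same driver separate at the rate $t^{1+o(1)}$. We show that the polynomially self-repelling motion, the scaling limit of T\'oth's walks, solves the equation with $\rho(\ell)=\ell^\alpha$. It is therefore not a function of its driving Brownian motion.
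\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion in a filtration satisfying the usual conditions. Let $\rho:[0,\infty)\to[0,\infty)$ be locally absolutely continuous, and positive and $C^2$ on $(0,\infty)$. Let $f:[0,\infty)\to\bR$ and $g:(-\infty,0]\to\bR$ be Lipschitz functions vanishing at $0$. We are concerned with the equation
\begin{equation}\label{eq:main}
\rho(0)X_t+\frac12\int_\bR\sgn(X_t-y)\bigl(\rho(L_t^y)-\rho(0)\bigr)\dd y
=\int_0^t\rho(H_s)\dd B_s+f(M_t)+g(I_t),\qquad t\ge0.
\end{equation}
A \emph{solution} is a continuous adapted process $X$, started from $0$, which has a jointly continuous occupation density $L_t^y$ and satisfies \eqref{eq:main} with
\[
H_t:=L_t^{X_t},\qquad M_t:=\max_{s\le t}X_s,\qquad I_t:=\min_{s\le t}X_s .
\]
It is \emph{strong} if it is adapted to the completed filtration of $B$. If $L$ were smooth in space, It\^o's formula would show that, away from the extrema, \eqref{eq:main} is equivalent to
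\begin{equation}\label{eq:formal}
\dd X_t=\dd B_t-\tfrac12\,\partial_y\log\rho(L_t^y)\big|_{y=X_t}\,\dd t .
\end{equation}
This describes a diffusion in a medium with resistance $\rho(L_t^y)$. The drift in \eqref{eq:formal} is only formal. Equation \eqref{eq:main} expresses the same dynamics in natural scale, where every term has a classical meaning.

For $\rho\equiv1$ the equation reads
\begin{equation}\label{eq:perturbed}
X_t=B_t+f(M_t)+g(I_t).
\end{equation}
Linear $f$ and $g$ with slopes less than $1$ give Brownian motion perturbed at its extrema. Its strong solvability was studied in \cite{LY,CPY,Davis96,PW}, and was established for all parameters by Davis \cite{Davis99} and Chaumont and Doney \cite{CD}. Outside a restricted range of parameters no pathwise contraction is available, and one has to use the law of the round-trips between the two extrema. Wang \cite{Wang} recently extended this method to reflection at a time-dependent boundary.

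Perturbed Brownian motion is the limit of T\'oth's asymptotically free walks \cite{Toth,KMP}. In the same paper T\'oth introduced the \emph{polynomially self-repelling walks}. Such a walk on $\mathbb Z$ crosses an adjacent edge with probability proportional to $w(j)$, where $j$ is the number of previous crossings of that edge, $w$ is positive and nonincreasing, and
\begin{equation}\label{eq:w}
1/w(j)=j^\alpha\bigl(1+2b/j+O(j^{-2})\bigr),\qquad \alpha>0,\ b\in\bR .
\end{equation}
Kosygina, Mountford and Peterson \cite{KMP} showed that these walks do not converge to a perturbed Brownian motion. Their limit, the \emph{polynomially self-repelling motion}, was constructed by Yu \cite{Yu} and by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}. The latter paper proves the convergence, discusses a heuristic equation for the limit, and leaves the study of that equation open. Other models also correspond formally to \eqref{eq:formal}. The choice $\rho(\ell)=e^{\beta\ell}$ gives the polymer equation constructed in law by Giles and Gr\"afner \cite{GG}, and $\rho(\ell)=1/(1+\ell)$ gives a time change of the linearly reinforced motion of Lupu, Sabot and Tarr\`es \cite{LST}.

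\bigskip

It is natural to ask how far the theorem of Davis and Chaumont--Doney extends in this family. Our main result is that perturbations at the extrema preserve strong solvability, whereas any interaction inside the range destroys it.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Suppose that $\rho\equiv1$ and that $f',g'\le\nu$ a.e.\ for some $\nu<1$. Then \eqref{eq:main} has a strong solution, and pathwise uniqueness holds.
\item Suppose that $\rho$ is not constant. Then, whatever $f$ and $g$ are, \eqref{eq:main} has no strong solution. If it has a solution, pathwise uniqueness fails.
\end{enumerate}
\end{theorem}

Part (ii) follows from a sharp statement about the information that $B$ lacks. For $x\in\bR$ and $h>0$, put
\begin{equation}\label{eq:S}
S:=\inf\{t\ge0:L_t^x\ge h\}.
\end{equation}

\begin{theorem}\label{thm:rate}
Let $X$ be a solution and suppose that $\rho'(h)\ne0$. Let $X'$ be a conditionally independent copy of $X$ given $B$ and $(X_{t\wedge S})_{t\ge0}$. Almost surely on $\{S<\infty\}$,
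\[
\sup_{0\le s\le t}|X_{S+s}-X'_{S+s}|=t^{1+o(1)}\qquad\text{as } t\downarrow0 .
\]
\end{theorem}

Thus, over a short time $t$, the driver determines a displacement of order $\sqrt t$ up to an error $t^{1+o(1)}$, and no better. The last result applies this to the limit of T\'oth's walks.

\begin{theorem}\label{thm:psr}
The polynomially self-repelling motion with index $\alpha>0$ satisfies
\[
\frac12\int_\bR\sgn(X_t-y)(L_t^y)^\alpha\dd y=\int_0^tH_s^\alpha\dd B_s
\]
for a Brownian motion $B$ of its own filtration. It is not a measurable function of $B$, and Theorem~\ref{thm:rate} applies to it for all $x$ and $h$.
\end{theorem}

The failure in Theorem~\ref{thm:main}(ii) is not explained by the roughness of the drift alone. Brox's diffusion has a drift of the same regularity as \eqref{eq:formal}, and it is a strong solution once the environment is fixed \cite{HLM}. For equations with prescribed rough coefficients that have no strong solution, see \cite{Barlow,HR}. Here the cause is memory. In natural scale, the difference of two solutions is a martingale whose bracket grows at least like the distance between them. Such a martingale could be absorbed at zero. However, every separation leaves a difference between the two local time profiles. We show that this difference is not erased and that it forces a larger separation.

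Part (i) uses the round-trips of \cite{Davis99,CD,Wang}, but replaces the counting of round-trips by the exact identity \eqref{eq:identity}. In part (ii), the idea of testing adaptedness with slightly decorrelated drivers comes from Tsirelson \cite{Tsirelson}, and the coupling is that of Yamada and Watanabe \cite{YW}. We do not treat weak existence for general $\rho$, or uniqueness in law when $\rho$ is not constant.

\bigskip

Section~\ref{sec:extrema} proves Theorem~\ref{thm:main}(i). Section~\ref{sec:tanaka} derives the regularity and the roughness of the local time from the equation. Two solutions are compared in Section~\ref{sec:comparison}, and the growth of their distance is established in Section~\ref{sec:growth}. Section~\ref{sec:proof} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:rate}, and Section~\ref{sec:psr} proves Theorem~\ref{thm:psr}.

\section{Perturbations at the extrema}\label{sec:extrema}

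In this section the assumptions of Theorem~\ref{thm:main}(i) are in force. A continuous adapted solution of \eqref{eq:perturbed} is a semimartingale whose finite variation part charges no level set. Its local time is therefore jointly continuous \cite[Theorem VI.1.7]{RY}, and it is enough to study \eqref{eq:perturbed}.

Let $m$ and $i$ be the inverses of $u\mapsto u-f(u)$ and $u\mapsto u+g(-u)$ on $[0,\infty)$. Choose $\theta\in(0,1/2]$ with $\theta\le m',i'\le1/\theta$ a.e., and put $p(k):=k-m(k)$ and $q(j):=j-i(j)$. In terms of $K:=M-f(M)$, $J:=g(I)-I$, $Y^+:=M-X$ and $Y^-:=X-I$, equation \eqref{eq:perturbed} is equivalent to the Skorokhod problem
\begin{equation}\label{eq:skor}
Y^+=K-q(J)-B\ge0,\qquad Y^-=J-p(K)+B\ge0 .
\end{equation}
Here $K$ and $J$ are continuous, nondecreasing and start from $0$, the measure $\dd K$ is carried by $\{Y^+=0\}$, and $\dd J$ by $\{Y^-=0\}$. One recovers $X=B-p(K)+q(J)$. The width of the range is $R:=Y^++Y^-=m(K)+i(J)$.

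Fix times $s<T$ and the value of $B_s$. Call $v=(k,j)\in[0,\infty)^2\setminus\{0\}$ \emph{admissible} if the corresponding values $Y_s^\pm$ are nonnegative, and \emph{interior} if they are positive. On a time interval $[r,t]$ on which $Y^->0$, the process $J$ is constant and Skorokhod's lemma gives
\begin{equation}\label{eq:phase}
K_t=\max\Bigl\{K_r,\ q(J_r)+\max_{[r,t]}B\Bigr\}.
\end{equation}
A symmetric formula holds when $Y^+>0$. To pass from one face to the other, $B$ must move by at least $R_s>0$. Hence these formulas define a unique adapted solution $\Xi^v=(K,J)$ from each admissible $v$.

The map $v\mapsto\Xi^v\in C([s,T];\bR^2)$ is locally Lipschitz for every path $B$. Indeed, cut $[s,T]$ into intervals on which $B$ oscillates by less than $R_s/8$. On each of them, two close solutions avoid a common face, and \eqref{eq:phase} or its symmetric version multiplies their distance by at most a constant.

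\begin{proposition}\label{prop:stab}
Put $\Theta:=1+\max_{[s,T]}|B-B_s|$. There is $C=C(\theta)$ such that, for admissible $v,v'$ with $|v|,|v'|\le\eta\le1$,
\[
\bE\Bigl[\Theta^{-1}\max_{[s,T]}|\Xi^v-\Xi^{v'}|\Bigr]\le C\eta^\theta .
\]
\end{proposition}

\begin{proof}
Start from an interior point $u$ with $|u|\le C$. Let $\sigma_1$ be the first time at which a face is hit, and $\sigma_{n+1}$ the first time after $\sigma_n$ at which the opposite face is hit. During $[\sigma_n,\sigma_{n+1}]$ only one of $K,J$ moves. Let $\xi_n$ be its final value, and let $m_n\in\{m,i\}$ be the corresponding function.

Suppose that it is $K$, and write $R(k)=m(k)+i(J_{\sigma_n})$. Then $K-K_{\sigma_n}$ is the running maximum of $B-B_{\sigma_n}$, and $\sigma_{n+1}$ is the first time at which the drawdown reaches $R(K)$. By excursion theory, given the past at $\sigma_n$,
\[
\bP(\xi_n>k)=\pi(k):=\exp\Bigl(-\int_{K_{\sigma_n}}^k\frac{\dd l}{R(l)}\Bigr).
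\]
The derivative of $R^{\theta-1}\pi$ is $-(1+(1-\theta)m')R^{\theta-1}\cdot\pi/R$, and $\pi/R$ is the density of $\xi_n$. Integrating, we obtain for either face
\begin{equation}\label{eq:identity}
\bE\Bigl[\bigl(1+(1-\theta)m_n'(\xi_n)\bigr)R_{\sigma_{n+1}}^{\theta-1}\Bigm|\mathcal F_{\sigma_n}\Bigr]=R_{\sigma_n}^{\theta-1}.
\end{equation}
For $z\in[\theta,1/\theta]$ we have $|1-z|\le(1-\theta)(1+(1-\theta)z)$. Thus $a_n:=\prod_{l<n}|1-m_l'(\xi_l)|$ satisfies
\begin{equation}\label{eq:sum}
\bE\sum_{n\ge1}a_nR_{\sigma_n}^{\theta-1}\le\theta^{-1}R_s^{\theta-1}.
\end{equation}

Let $\mathcal D(u):=\limsup_{u'\to u}|u'-u|^{-1}\max_{[s,T]}|\Xi^{u'}-\Xi^u|$. Almost surely, for every $n$, the active regulator increases strictly during $[\sigma_n,\sigma_{n+1}]$, and $m_n$ is differentiable at $\xi_n$. Put $c_0=s$, and choose $c_n$ strictly between $\sigma_{n+1}$ and the last visit to a face before $\sigma_{n+1}$.

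If $K$ is active on $[c_{n-1},c_n]$, then $Y^->0$ there, also for the solution from $u'$ when $u'$ is close to $u$. So \eqref{eq:phase} applies to both solutions, and at time $c_n$ the maximum is given by its second entry. The difference of the two values of $K_{c_n}$ therefore equals the difference of the two values of $q(J_{c_{n-1}})$. At earlier times of the interval, the difference of the values of $K$ is bounded by this quantity or by its value at $c_{n-1}$. The other face is symmetric. Since $p'=1-m'$ and $q'=1-i'$, induction gives
\[
\mathcal D(u)\le C\Bigl(1+\sum_{n:\,\sigma_n\le T}a_n\Bigr).
\]
If $\sigma_n\le T$ then $R_{\sigma_n}\le C\Theta$, because for $n\ge2$ the path $B$ has just moved by $R_{\sigma_n}$. Hence \eqref{eq:sum} yields $\bE[\Theta^{-1}\mathcal D(u)]\le C|u|^{\theta-1}$.

At the point $v+(t,t)$ both $Y_s^+$ and $Y_s^-$ are at least $\theta t$. For a suitable $C_1=C_1(\theta)$, the polygonal path through $v$, $v+C_1(\eta,\eta)$, $v'+C_1(\eta,\eta)$ and $v'$ is therefore interior, apart from its endpoints. The integral of $|u|^{\theta-1}$ along it is at most $C\eta^\theta$. The local Lipschitz property and Fubini's theorem finish the proof.
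\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
At time $0$ the points $(u,u)$, $u>0$, are admissible. By Proposition~\ref{prop:stab}, $\Xi^{(u,u)}$ converges in probability, locally uniformly, as $u\downarrow0$. The limit is adapted to $B$. It solves \eqref{eq:skor}, since the support conditions pass to uniform limits.

Now take two solutions driven by $B$. At a time $s>0$ their values are a.s.\ nonzero and admissible, and these values tend to $0$ with $s$. Apply Proposition~\ref{prop:stab} conditionally on $\mathcal F_s$ and let $s\downarrow0$. The two solutions agree on $[0,T]$ for every $T$.
\end{proof}

\section{Regularity and roughness of the local time}\label{sec:tanaka}

From now on $\rho$ is general. For a solution $X$, put $\Phi(\ell):=\int_0^\ell\rho$ and
\[
\Lambda_t^y:=\Phi(L_t^y),\qquad N_t:=\int_0^t\rho(H_s)\dd B_s,\qquad A_t:=f(M_t)+g(I_t),\qquad U_t(y):=\int_y^{X_t}\rho(L_t^z)\dd z .
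\]
The extended occupation formula gives
\begin{equation}\label{eq:occ}
\int_0^t\varphi(X_s,H_s)\dd s=\int_\bR\int_0^{L_t^z}\varphi(z,\ell)\dd\ell\,\dd z .
\end{equation}
In particular, $H_s>0$ for a.e.\ $s$.

\begin{lemma}\label{lem:tanaka}
Almost surely, for all $t$ and $y$,
\begin{equation}\label{eq:tanaka}
\Lambda_t^y=|U_t(y)|-|U_0(y)|-\int_0^t\sgn(X_s-y)\,\dd(N+A)_s-\frac12\int_\bR\bigl(\rho(L_t^z)-\rho(0)\bigr)\dd z .
\end{equation}
The stochastic integral is H\"older continuous in $y$ of every order less than $1/2$, locally uniformly in $t$. Moreover, for $y<z$,
\begin{equation}\label{eq:incr}
\Lambda_t^z-\Lambda_t^y=2\int_0^t\ind_{(y,z]}(X_s)\dd N_s+O(z-y),
\end{equation}
where the constant depends only on $\rho$, $f$, $g$ and an upper bound for $L_t$.
\end{lemma}

\begin{proof}
By localization we may assume that $t$, $X$ and $L$ are bounded. The bracket of $\int\ind_{(y,z]}(X)\dd N$ is then $O(z-y)$. The Burkholder--Davis--Gundy inequality and Kolmogorov's lemma give the H\"older version. The variation of $A$ on $\{y<X\le z\}$ is also $O(z-y)$. So \eqref{eq:incr} follows from \eqref{eq:tanaka}, and the difference $E_t(y)$ of the two sides of \eqref{eq:tanaka} is jointly continuous.

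By \eqref{eq:main} and \eqref{eq:occ},
\[
U_t(y)=U_0(y)+N_t+A_t+\frac12\int_0^t\sgn(X_s-y)\rho'(H_s)\dd s ,
\]
and the last term of \eqref{eq:tanaka} is $-\frac12\int_0^t\rho'(H_s)\dd s$. Fix a rational $y$. On a time interval on which $X\ne y$, we have $|U(y)|=\sgn(X-y)U(y)$ and $L^y$ is constant, so $E(y)$ is constant. Once $L^y>0$, the sign of $U(y)$ is that of $X-y$. By \eqref{eq:occ} and the continuity of $L$, the symmetric local time of $U(y)$ at zero then has increments
\[
\lim_{\eta\downarrow0}\frac1{2\eta}\int\ind_{\{|U_s(y)|<\eta\}}\rho(H_s)^2\dd s=\int\rho(L_s^y)\dd L_s^y .
\]
Tanaka's formula shows that $E(y)$ is constant on $\{t:L_t^y>0\}$.

Now let $y$ be arbitrary. Approximating it by rationals, we see that $E(y)$ is constant until $X$ first hits $y$. If $y$ has been visited by time $t>0$, then $X$ has spent positive time in every neighborhood of $y$. So there are rationals $y_n\to y$ with $L_t^{y_n}>0$, and $E(y)$ is constant after $t$. By continuity, $E\equiv E_0\equiv0$.
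\end{proof}

We shall twice use the following consequence of It\^o's formula and the stochastic Fubini theorem. If $Z_t(y)=\int_0^t\zeta_s(y)\dd N_s$ with $\zeta$ bounded, and $W$ is a bounded interval, then
\begin{equation}\label{eq:hilbert}
\int_WZ_t(y)^2\dd y=\int_W\br{Z(y)}_t\dd y+2\int_0^t\Bigl(\int_WZ_s(y)\zeta_s(y)\dd y\Bigr)\dd N_s .
\end{equation}
Write $\nabla_d^2F(y):=F(y+d)-2F(y)+F(y-d)$, and recall $S$ from \eqref{eq:S}.

\begin{lemma}\label{lem:rough}
Almost surely on $\{S<\infty\}$, there are a neighborhood $\mathcal J$ of $x$ and constants $c,d_0>0$ with the following properties. The function $L_S$ is H\"older continuous on $\mathcal J$ of every order less than $1/2$. For every $d\le d_0$ and every interval $W\subset\mathcal J$ of length $|W|\ge d^{9/10}$,
\[
\int_W\bigl(\nabla_d^2\Lambda_S(y)\bigr)^2\dd y\ge c\,d\,|W| .
\]
\end{lemma}

\begin{proof}
The H\"older property follows from Lemma~\ref{lem:tanaka}, since $L_S^x=h>0$. Localize as before, and define $Z$ as above with
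\[
\zeta_s(y)=\ind_{(y,y+d]}(X_s)-\ind_{(y-d,y]}(X_s).
\]
By \eqref{eq:incr}, $\nabla_d^2\Lambda_t=2Z_t+O(d)$. By \eqref{eq:occ}, $\br{Z(y)}_S\ge cd$ for $y$ near $x$ and $d$ small. By Lemma~\ref{lem:tanaka}, a.s.\ $\sup|Z|<d^{0.49}$ for all small $d$.

Take $d=1/n$, and cut the line into intervals $W$ of length $d^{0.9}/4$. Stop the martingale in \eqref{eq:hilbert} when $\sup|Z|$ reaches $d^{0.49}$. Its integrand is $O(d^{1.49})$ and vanishes unless $X$ is within distance $d$ of $W$, so its bracket is $O(d^{3.88})$. It therefore exceeds $d^{1.92}$ in absolute value with probability at most $2\exp(-cd^{-0.04})$. Since $d|W|=d^{1.9}/4$, the Borel--Cantelli lemma proves the estimate for these $d$ and $W$, once $n$ is large.

A general $d$ differs from some $1/n$ by $O(d^2)$, which changes $\nabla_d^2\Lambda_S$ by $o(\sqrt d)$. An interval of length at least $d^{9/10}$ contains grid intervals that cover a third of it. This gives the general case.
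\end{proof}

\section{Comparison of two solutions}\label{sec:comparison}

In this section and the next we assume $\rho'(h)\ne0$. Let $X$ and $X'$ be solutions in a common filtration, driven by $B$ and $B'$. We suppose that $(X,B)=(X',B')$ up to time $S$, and that afterwards
\[
\dd\br{B,B'}_t=\sqrt{1-\varepsilon^2}\,\dd t
\]
for some $\varepsilon\in[0,1]$. A prime on a process refers to the second solution. We condition on a common past for which $S<\infty$ and Lemma~\ref{lem:rough} holds, and we move the origin of space and time to $(x,S)$. Thus $L_0=L_0'$ is now a given function, and $B$ and $N$ restart from zero.

Choose a compact neighborhood $\mathcal H\subset(0,\infty)$ of $h$ on which $\rho'$ does not vanish. Shrink $\mathcal J$ to a compact interval centered at $0$ on which $L_0$ takes values in the interior of $\mathcal H$. Let $\tau_*$ be the first time at which $X$ or $X'$ leaves the middle half of $\mathcal J$, or at which $L$ or $L'$ takes a value outside $\mathcal H$ on $\mathcal J$. Before $\tau_*$ the processes $A$ and $A'$ are constant, and increments of $L$, $\Phi(L)$ and $\rho(L)$ are comparable in absolute value.

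Put
\[
D:=X-X',\qquad\Delta:=N-N',\qquad Q:=\br\Delta,\qquad G:=\Lambda-\Lambda' .
\]
Before $\tau_*$,
\begin{equation}\label{eq:Q}
\frac{\dd Q_t}{\dd t}=\bigl(\rho(H_t)-\rho(H_t')\bigr)^2+2\bigl(1-\sqrt{1-\varepsilon^2}\bigr)\rho(H_t)\rho(H'_t)\asymp(H_t-H_t')^2+\varepsilon^2 .
\end{equation}
Fix $\kappa\in(0,1/2]$. For small $\delta>0$ we assume $\varepsilon\le\sqrt\delta$ and set
\[
T:=\delta^{1-\kappa},\qquad\tau_\delta:=\inf\{t:|D_t|\ge\delta\},\qquad\tau:=T\wedge\tau_*\wedge\tau_\delta .
\]
Constants may depend on $\rho$, $\kappa$ and the common past, but not on $\delta$, $\varepsilon$ or the coupling. We also define
\[
\Gamma_t(y):=\int_0^t\ind_{\{y\text{ lies between }X_s\text{ and }X_s'\}}\dd s,\qquad
Z_t(y):=\int_0^t\bigl(\sgn(X_s-y)-\sgn(X'_s-y)\bigr)\dd N_s' .
\]
Then $\br{Z(y)}_t\asymp\Gamma_t(y)$ for $t\le\tau$, and
\[
V:=\int_0^\tau|D_t|\dd t=\int_\bR\Gamma_\tau(y)\dd y .
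\]

An event holds \emph{with overwhelming probability} if it fails with probability $O(\delta^p)$ for every $p$. We write $F\prec F'$, or $F=O_\prec(F')$, if for all $\eta,p>0$ the inequality $|F|\le\delta^{-\eta}F'+\delta^p$ holds with overwhelming probability, simultaneously for all values of the parameters in the formula. This relation absorbs logarithmic factors. When an exponent $\eta$ appears in a proof, it is arbitrarily small and we work on the corresponding events.

Let $\mathcal M$ be a continuous martingale started from $0$, stopped by time $T$, with bounded bracket. Represent it as a time-changed Brownian motion. The modulus of continuity and the small ball estimate for Brownian motion give
\begin{equation}\label{eq:mart}
\mathcal M_t-\mathcal M_s\prec\bigl(\br{\mathcal M}_t-\br{\mathcal M}_s\bigr)^{1/2},\qquad\br{\mathcal M}_T\prec\max_t\mathcal M_t^2 .
\end{equation}
By a union bound, this holds simultaneously for polynomially many martingales. It also holds simultaneously in $y,z$ for the families $\int\ind_{(y,z]}(X)\dd N$, $\int\sgn(X-y)\dd N$, $\int\sgn(X-y)\dd\Delta$ and $Z(y)$, stopped at $\tau_*$. Indeed, their brackets are Lipschitz in $y,z$, and by Kolmogorov's lemma their H\"older norms have bounded moments of all orders. It therefore suffices to consider a grid whose mesh is a large power of $\delta$.

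The purpose of this section is to prove the following estimates.

\begin{proposition}\label{prop:comp}
For $s\le t\le\tau$,
\begin{gather}
Q_\tau\prec\delta^2,\qquad V\prec\delta^2,\qquad\sup_y\Gamma_\tau(y)\prec\delta^{3/2},\label{eq:c1}\\
\Delta_t-\Delta_s\prec\bigl(\delta(t-s)\bigr)^{1/2},\qquad\Delta_t=b_tD_t+O_\prec(\delta^{3/2})\quad\text{with } b_t\asymp1,\label{eq:c2}\\
\int_0^\tau Z_t(X_t)^2\dd t\prec\delta^{5/2}.\label{eq:c3}
\end{gather}
\end{proposition}

The proof needs two lemmas. The first concerns a single solution.

\begin{lemma}\label{lem:single}
For $s\le t\le T\wedge\tau_*$ and $y<z$ in $\mathcal J$,
\begin{gather}
X_t-X_s\prec(t-s)^{1/2},\qquad L_t^y-L_s^y\prec(t-s)^{1/2},\qquad L_t^z-L_t^y\prec(z-y)^{1/2},\label{eq:s1}\\
(\Lambda_t^z-\Lambda_s^z)-(\Lambda_t^y-\Lambda_s^y)\prec\Bigl((z-y)\max_{[y,z]}(\Lambda_t-\Lambda_s)\Bigr)^{1/2}+(z-y),\label{eq:s2}\\
(X_t-X_s)-(B_t-B_s)\prec(t-s)^{3/4}.\label{eq:s3}
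\end{gather}
The same bounds hold for $X'$, and $\tau_*>T$ with overwhelming probability.
\end{lemma}

\begin{proof}
Since $\int(L_t^z-L_s^z)\dd z=t-s$, equation \eqref{eq:main} gives
\begin{equation}\label{eq:local}
N_t-N_s=\int_{X_s}^{X_t}\rho(L_s^z)\dd z+O(t-s).
\end{equation}
With \eqref{eq:mart}, this proves the first bound in \eqref{eq:s1}. The second follows from \eqref{eq:tanaka} and \eqref{eq:mart}. Equation \eqref{eq:s2} follows from \eqref{eq:incr} and \eqref{eq:mart}. Together with the H\"older continuity of $L_0$, it gives the third bound in \eqref{eq:s1}. The first two bounds imply the claim about $\tau_*$.

By \eqref{eq:s1}, $H_t-H_s\prec(t-s)^{1/4}$. Apply \eqref{eq:mart} to $\int_s^\cdot(\rho(H_u)-\rho(H_s))\dd B_u$, with $s$ on a fine grid. The left side of \eqref{eq:local} is then $\rho(H_s)(B_t-B_s)+O_\prec((t-s)^{3/4})$. By \eqref{eq:s1}, the right side is $\rho(H_s)(X_t-X_s)+O_\prec((t-s)^{3/4})$. This proves \eqref{eq:s3}.
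\end{proof}

The next lemma says that $\dd Q$ dominates $|D|\dd t$ on average. It rests on the roughness of the common profile. Let $\mathsf T(d)$ be the Lebesgue measure of $\{t\le\tau:d<|D_t|\le2d\}$.

\begin{lemma}\label{lem:ruler}
For dyadic $d\in[\delta^3/2,\delta]$,
\[
d\,\mathsf T(d)\prec\int_0^\tau\ind_{\{|D_t|\le4d\}}\dd Q_t+d^{11/4}.
\]
\end{lemma}

\begin{proof}
Cut $[0,\tau]$ into blocks of length $\vartheta:=d^{7/4}$. The last, incomplete block accounts for the term $d^{11/4}$. Consider a complete block $[s,s+\vartheta]$ that meets $\{d<|D|\le2d\}$. By \eqref{eq:s3} and \eqref{eq:mart}, on this block
\[
D_t-D_s\prec\vartheta^{3/4}+\varepsilon\vartheta^{1/2}\le Cd\,\delta^{1/8}.
\]
In particular $d/2\le|D|\le3d$ there. It suffices to prove that $Q_{s+\vartheta}-Q_s\ge\delta^{C\eta}d\vartheta$.

Put $\Psi(y):=\Lambda_s^y-\Lambda_s'^{\,y-D_s}$. By \eqref{eq:s1}, for $t$ in the block,
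\begin{equation}\label{eq:Psi}
\Phi(H_t)-\Phi(H_t')=\Psi(X_t)+O_\prec\bigl(\sqrt d\,\delta^{1/16}\bigr).
\end{equation}
The function $\lambda:=\Lambda_{s+\vartheta}-\Lambda_s$ has integral of order $\vartheta$, and its support has length $O_\prec(\sqrt\vartheta)$. Its maximum $\lambda^*$ is thus at least $\delta^\eta\sqrt\vartheta$. By \eqref{eq:s2}, $\lambda\ge\lambda^*/2$ on an interval $W$ of length $\delta^{3\eta}\lambda^*$. Note that $|W|\ge\delta^{4\eta}d^{7/8}$ is much larger than $d^{9/10}$.

Let $d':=|D_s|$. By \eqref{eq:s1} and \eqref{eq:s2}, the increments of $\Lambda_s-\Lambda_0$ and of $\Lambda_s'-\Lambda_0$ over a distance $d'$ are $O_\prec(\sqrt d\,T^{1/4})$. Up to such an error, $\Psi(y+d')-\Psi(y)$ equals $\nabla_{d'}^2\Lambda_0(y)$ if $D_s>0$, and $-\nabla_{d'}^2\Lambda_0(y+d')$ if $D_s<0$. Since $T^{1/4}\le\delta^{1/8}$, Lemma~\ref{lem:rough} gives $\int_W\Psi^2\ge cd|W|$. Hence
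\[
\int_s^{s+\vartheta}\Psi(X_t)^2\dd t\ge c\lambda^*d|W|\ge c\,\delta^{5\eta}d\vartheta .
\]
We conclude by \eqref{eq:Psi} and \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
All times below lie in $[0,\tau]$. Subtracting the two equations \eqref{eq:main} gives
\begin{equation}\label{eq:offset}
\Delta_t=\int_{X_t'}^{X_t}\rho(L_t'^{\,y})\dd y+e_t,\qquad
e_t:=\frac12\int\sgn(X_t-y)\bigl(\rho(L_t^y)-\rho(L_t'^{\,y})\bigr)\dd y .
\end{equation}
The first term is $b_tD_t$ with $b_t\asymp1$.

\emph{Step 1: first bounds.} Let $\beta:=\delta+\max_t|\Delta_t|+\max_t\|G_t\|_{L^1}$. By \eqref{eq:mart}, $Q_\tau\prec\beta^2$. Summing Lemma~\ref{lem:ruler} over $d$ gives $V\prec\beta^2$. Now subtract the two formulas \eqref{eq:tanaka}. Both $U_t-U_t'$ and the difference of the last terms are $O(\beta)$, and $\int\sgn(X-y)\dd\Delta\prec\beta$. Therefore
\begin{equation}\label{eq:GZ}
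G_t(y)=-Z_t(y)+O_\prec(\beta),\qquad Z_t(y)\prec\Gamma_t(y)^{1/2},\qquad y\in\mathcal J .
\end{equation}
The function $G_t$ is supported in an interval of length $O_\prec(\sqrt T)$. By the Cauchy--Schwarz inequality,
\[
\|G_t\|_{L^1}\prec T^{1/2}\beta+T^{1/4}V^{1/2}\prec T^{1/4}\beta .
\]
By \eqref{eq:offset}, $|\Delta_t|\le C(\delta+\|G_t\|_{L^1})$. So $\beta\prec\delta+T^{1/4}\beta$, which means that $\beta\prec\delta$. This proves the first two bounds in \eqref{eq:c1}.

The time spent by $X$ within distance $\delta$ of a point is $O(\delta)$. So $\Gamma_\tau\le C\delta$, and $G^2\prec\delta$ by \eqref{eq:GZ}. Also, by \eqref{eq:s1},
\begin{equation}\label{eq:HG}
\Phi(H_t)-\Phi(H_t')=G_t(X_t)+O_\prec\bigl(|D_t|^{1/2}\bigr).
\end{equation}
Thus $\dd Q/\dd t\prec\delta$ by \eqref{eq:Q}, and the first bound in \eqref{eq:c2} follows from \eqref{eq:mart}.

\emph{Step 2: the term $e_t$.} Put $r:=\sup_y\Gamma_\tau(y)+\delta^{3/2}$. On $\mathcal J$, write $\rho(L_t)-\rho(L_t')=a\cdot(L_t-L_t')$, where
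\[
a:=\int_0^1\rho'\bigl(L_t'+u(L_t-L_t')\bigr)\dd u .
\]
By \eqref{eq:s1}, $a(z)-a(y)\prec|z-y|^{1/2}$. The mollification $\tilde a$ of $a$ at scale $\delta$ satisfies $a-\tilde a\prec\delta^{1/2}$ and $\partial_y\tilde a\prec\delta^{-1/2}$. Replacing $a$ by $\tilde a$ changes $e_t$ by $O_\prec(\delta^{1/2}\|G_t\|_{L^1})=O_\prec(\delta^{3/2})$.

Next, $L_t-L_t'$ is the derivative of the function
\[
y\mapsto\int_0^t\bigl(\ind_{\{X_s\le y\}}-\ind_{\{X_s'\le y\}}\bigr)\dd s,
\]
whose absolute value is at most $\Gamma_t(y)$. Integrating by parts on each side of $X_t$, we find
\begin{equation}\label{eq:e}
e_t\prec\delta^{3/2}+\Gamma_t(X_t)+\delta^{-1/2}V\prec r .
\end{equation}

\emph{Step 3: the occupation of $D$.} Apply It\^o's formula to the even function that vanishes at $0$ and has second derivative $\ind_{[-u,u]}$. Its first derivative is bounded by $u$, so
\[
\int_0^\tau\ind_{\{|\Delta|\le u\}}\dd Q\prec u\bigl(\max|\Delta|+Q_\tau^{1/2}\bigr)\prec u\delta .
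\]
This holds for all dyadic $u\in[\delta^3,1]$ at once. By \eqref{eq:offset}, \eqref{eq:e} and Lemma~\ref{lem:ruler}, for dyadic $d\in[\delta^3/2,\delta]$,
\begin{equation}\label{eq:time}
\int_0^\tau\ind_{\{|D|\le4d\}}\dd Q\prec(d+r)\delta,\qquad d\,\mathsf T(d)\prec(d+r)\delta .
\end{equation}
In particular, $\mathsf T(d)\prec\delta$ when $d\ge r$.

\emph{Step 4: the bound on $\Gamma$.} Fix $y$. By \eqref{eq:s1}, the times at which $|D|\le2\delta^{-2\eta}r$ contribute at most $\delta^{-3\eta}r\sqrt T$ to $\Gamma_\tau(y)$.

For dyadic $d\in[\delta^{-2\eta}r,\delta]$, cut time into blocks of length $\vartheta:=\delta^{4\eta-1}d^2$. By Step 1, $\Delta$ varies by $o(d)$ on a block. By \eqref{eq:offset} and \eqref{eq:e}, a block that meets $\{d<|D|\le2d\}$ is then contained in $\{|D|\ge cd\}$. By Step 3, there are at most $\delta^{1-\eta}/\vartheta$ such blocks. In each of them, $X$ spends a time $O_\prec(d\sqrt\vartheta)$ within distance $2d$ of $y$. The times at which $d<|D|\le2d$ therefore contribute at most
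\[
\delta^{1-2\eta}d/\sqrt\vartheta=\delta^{3/2-4\eta}
\]
to $\Gamma_\tau(y)$. Summing over $d$ gives $r\prec r\sqrt T+\delta^{3/2}$, and hence $r\prec\delta^{3/2}$. This completes the proofs of \eqref{eq:c1} and \eqref{eq:c2}.

\emph{Step 5: proof of \eqref{eq:c3}.} We now have $G^2\prec\delta^{3/2}$ by \eqref{eq:GZ}. By \eqref{eq:time}, the set $\{|D|>\delta^{3/2}\}$ has measure $O_\prec(\delta)$. It therefore contributes $O_\prec(\delta^{5/2})$ to $\int_0^\tau G_t(X_t)^2\dd t$.

On the complement of this set we use $G_t(X_t)^2\prec\dd Q_t/\dd t+|D_t|$, which follows from \eqref{eq:HG} and \eqref{eq:Q}. By \eqref{eq:time}, both terms have integral $O_\prec(\delta^{5/2})$ there. Finally, \eqref{eq:GZ} shows that replacing $G$ by $Z$ adds $O_\prec(\delta^2T)$, and $T\le\delta^{1/2}$.
\end{proof}

\section{Growth of the distance}\label{sec:growth}

We keep the setting of Section~\ref{sec:comparison}, and put $\mu:=\kappa/64$. We show that a separation of size $\delta^{1+\mu}$ leaves too large a trace in $Z$ to be compatible with \eqref{eq:c3}.

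\begin{proposition}\label{prop:growth}
Uniformly in $\varepsilon\le\sqrt\delta$,
\[
\bP\bigl(\tau_{\delta^{1+\mu}}\le T/2,\ \tau_\delta>T\bigr)\le C\delta^{\kappa/4}.
\]
\end{proposition}

\begin{proof}
Write $\sigma:=\tau_{\delta^{1+\mu}}$ and work on the event in the statement. With overwhelming probability, $\tau=T$ there.

\emph{Step 1: the trace is created.} Let $\sigma':=\sigma+\delta^{1+3\mu}$. By \eqref{eq:c2}, $|D|\ge c\delta^{1+\mu}$ on $[\sigma,\sigma']$. Let $W$ be an interval of length $3\sqrt\delta$, with endpoints in $\sqrt\delta\,\mathbb Z$, that contains $[X_\sigma-\sqrt\delta,X_\sigma+\sqrt\delta]$. By \eqref{eq:s1}, both $X$ and $X'$ stay in $W$ during $[\sigma,\sigma']$. Hence
\[
\int_W\Gamma_{\sigma'}(y)\dd y\ge c\delta^{2+4\mu}.
\]

\emph{Step 2: the trace persists.} Apply \eqref{eq:hilbert}, with $N'$ in place of $N$, to each of the polynomially many possible intervals $W$. The integrand of the martingale term is at most $4|D_s|\sup|Z|$ in absolute value. By \eqref{eq:c1} and \eqref{eq:GZ}, its bracket is $O_\prec(\delta^{3/2}\cdot\delta V)=O_\prec(\delta^{9/2})$. The martingale term is thus $O_\prec(\delta^{9/4})$. Since $4\mu<1/4$, we obtain
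\begin{equation}\label{eq:persist}
\int_WZ_t(y)^2\dd y\ge c\delta^{2+4\mu}\qquad\text{for all } t\in[\sigma',T].
\end{equation}

\emph{Step 3: the trace is revisited.} Let $x_1:=X_\sigma$ and $\ell:=\delta^{1/2-\kappa/4}$. Since $U_\sigma(x_1)=0$, formula \eqref{eq:tanaka} gives
\[
\Lambda_T^{x_1}-\Lambda_\sigma^{x_1}\ge\max_{\sigma\le t\le T}\Bigl(-\int_\sigma^t\sgn(X_s-x_1)\dd N_s\Bigr)-CT .
\]
The bracket of this martingale is at least $cT$. By the reflection principle, the left side is at least $\ell$, except on an event of probability $O((\ell+T)/\sqrt T)=O(\delta^{\kappa/4})$. We discard that event.

Put $\lambda:=\delta^{1/2-\kappa/8}$ and $n:=\lfloor\ell/\lambda\rfloor$, so that $n\asymp\delta^{-\kappa/8}$. For $1\le j\le n$, let $s_j\le T$ be the first time at which $\Lambda^{x_1}-\Lambda_\sigma^{x_1}$ reaches $j\lambda$. By \eqref{eq:s1}, $s_1\ge\sigma'$. Since $|W|=3\lambda\delta^{\kappa/8}$, it follows from \eqref{eq:s2} that $\Lambda_{s_{j+1}}^y-\Lambda_{s_j}^y\ge\lambda/2$ for all $y\in W$. The occupation formula now gives
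\[
\int_0^TZ_t(X_t)^2\dd t\ge c\lambda\sum_{j=1}^{n-1}\int_W\min_{[s_j,s_{j+1}]}Z_t(y)^2\dd y .
\]
By \eqref{eq:mart}, the minimum is at least
\[
\tfrac12Z_{s_j}(y)^2-O_\prec\bigl(\Gamma_{s_{j+1}}(y)-\Gamma_{s_j}(y)\bigr).
\]
After integration and summation, the errors add up to $O_\prec(V)=O_\prec(\delta^2)$. By \eqref{eq:persist}, the main terms add up to at least $cn\delta^{2+4\mu}\asymp\delta^{2-\kappa/16}$. Consequently,
\[
\int_0^TZ_t(X_t)^2\dd t\ge c\lambda\,\delta^{2-\kappa/16}=c\,\delta^{5/2-3\kappa/16}.
\]
This contradicts \eqref{eq:c3}, except on an event of probability $O(\delta^p)$ for every $p$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:rate} and Theorem~\ref{thm:main}(ii)}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Condition on $(X,B)$ up to time $S$, and shift the origin as in Section~\ref{sec:comparison}. Let $\Pi(\omega,\cdot)$ be the conditional law of the future of $X$, given that the future of $B$ is $\omega$. The increments of $B$ after a time $t$ are independent of the past at $t$. So the restriction of $\Pi(\omega,\cdot)$ to $[0,t]$ depends only on the restriction of $\omega$ to $[0,t]$.

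Take Brownian motions $B,B'$ with correlation $\sqrt{1-\varepsilon^2}$. Given these, sample $X$ and $X'$ independently from $\Pi(B,\cdot)$ and $\Pi(B',\cdot)$. As in \cite{YW}, the non-anticipation of $\Pi$ implies that $(B,B')$ remains a correlated Brownian pair in the joint filtration, and that both processes solve their equations there. Let $\bP^\varepsilon$ be the law of $(X,X')$. The pair in the theorem has law $\bP^0$.

We can realize $B'$ so that it tends to $B$ as $\varepsilon\downarrow0$, while its law does not change. By Lusin's theorem, $\Pi(B',\cdot)\to\Pi(B,\cdot)$ in probability. Hence $\bP^\varepsilon\to\bP^0$ weakly.

Fix $\kappa$ and a small $\delta$. Put
\[
\delta_k:=\delta^{(1+\mu)^k},\qquad T_k:=\delta_k^{1-\kappa},\qquad\varepsilon_n:=\sqrt{\delta_n}.
\]
Then $T_{k+1}\le T_k/2$. Under $\bP^{\varepsilon_n}$, apply Section~\ref{sec:comparison} at level $\delta_n$. By \eqref{eq:Q} and \eqref{eq:c1}, $c\delta_n\tau\le Q_\tau\prec\delta_n^2$. Hence $\tau_{\delta_n}\le T_n$, except with probability $O(\delta_n)$. Proposition~\ref{prop:growth} applies at each of the levels $\delta_{n-1},\dots,\delta_0$, and gives
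\[
\bP^{\varepsilon_n}(\tau_\delta>\delta^{1-\kappa})\le C\sum_{k=0}^n\delta_k^{\kappa/4}\le C'\delta^{\kappa/4},
\]
where $C'$ does not depend on $n$. The event $\{\tau_\delta>\delta^{1-\kappa}\}$ is open in path space, so the same bound holds under $\bP^0$.

In the other direction, \eqref{eq:c2} gives $D_t\prec(\delta t)^{1/2}+\delta^{3/2}$ for $t\le\tau$. Thus $\tau_\delta\ge\delta^{1+\kappa}$ with overwhelming probability. By the Borel--Cantelli lemma, $\bP^0$-a.s.,
\[
\delta^{1+\kappa}\le\tau_\delta\le\delta^{1-\kappa}\qquad\text{for all sufficiently small dyadic }\delta .
\]
Since $\kappa$ is arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $X$ be a solution, and put $h_*:=\inf\{h>0:\rho'(h)\ne0\}<\infty$. We claim that $L$ exceeds $h_*$ with positive probability.

This is clear if $h_*=0$. Suppose that $h_*>0$ and that $L\le h_*$ a.s. Then \eqref{eq:main} reduces to $X=B+A/\rho(0)$. By \eqref{eq:occ}, there is a deterministic time $t$ at which a.s.\ $H_t>0$, so that $I_t<X_t<M_t$. From then on $X$ has the increments of $B$ until it leaves $(I_t,M_t)$. With positive probability, its local time at $X_t$ exceeds $h_*$ before that happens. This contradiction proves the claim.

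By the continuity of $L$ and the definition of $h_*$, there are $x$ and $h$ such that $\rho'(h)\ne0$ and $\bP(S<\infty)>0$. The copy $X'$ in Theorem~\ref{thm:rate} is a solution driven by $B$ in the joint filtration, and it differs from $X$ with positive probability. So pathwise uniqueness fails. If $X$ were a measurable function of $B$, we would have $X'=X$ a.s. Hence $X$ is not strong.
\end{proof}

\section{Proof of Theorem~\ref{thm:psr}}\label{sec:psr}

Let $(\mathsf X_k)$ be the walk with weights \eqref{eq:w}, started from $0$. We use the following result of \cite[Theorems 2.5 and 2.10]{KMMP}. The pair
\[
\Bigl(n^{-1}\mathsf X_{\lfloor n^2t\rfloor},\ n^{-1}\#\{k\le n^2t:\mathsf X_k=\lfloor ny\rfloor\}\Bigr)
\]
converges in law, locally uniformly in $(t,y)$, to $(X_t,L_t^y)$. Here $X$ is the polynomially self-repelling motion and $L$ is its jointly continuous occupation density.

Let $\ell_k(z)$ be the number of crossings of the edge $\{z,z+1\}$ by time $k$. We first check that $n^{-1}\ell_{\lfloor n^2t\rfloor}(\lfloor ny\rfloor)$ has the same limit as the rescaled number of visits. The number of visits to $z$ is $(\ell_k(z)+\ell_k(z-1))/2+O(1)$. The difference $\ell_k(z)-\ell_k(z-1)$ equals $2\mathfrak D+O(1)$, where $\mathfrak D$ is the number of departures from $z$ to the right minus the number to the left. Since $w$ is nonincreasing, the drift of $\mathfrak D$ points towards $0$, or vanishes, whenever $\mathfrak D\ne0$. Azuma's inequality, applied from each zero of $\mathfrak D$, shows that $|\mathfrak D|\le n^{2/3}$ during the first $Cn$ departures, except with probability $O(n^2e^{-cn^{1/3}})$. A union bound over $z$ proves the claim.

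Put $r(j):=1/w(j)$. Define $\mathcal M_0:=0$ and
\[
\mathcal M_{k+1}-\mathcal M_k:=(\mathsf X_{k+1}-\mathsf X_k)\,r(j),
\]
where $j$ is the number of previous crossings of the edge used at this step. The transition rule shows that $\mathcal M$ is a martingale. The conditional variance of the above increment is $r(\ell_k(\mathsf X_k))\,r(\ell_k(\mathsf X_k-1))$.

Successive crossings of an edge alternate in direction, and by \eqref{eq:w},
\[
\sum_{j<\ell}(-1)^jr(j)=\tfrac12(-1)^{\ell-1}\ell^\alpha(1+o(1))\qquad\text{as }\ell\to\infty .
\]
An edge has been crossed an odd number of times exactly when it separates $\mathsf X_k$ from $0$. Its total contribution to $\mathcal M_k$ is therefore
\[
\tfrac12\sgn\bigl(\mathsf X_k-z-\tfrac12\bigr)\,\ell_k(z)^\alpha(1+o(1)).
\]
On a time interval of order $n^2$, the number of visited edges and their crossing numbers are $O(n)$ in probability. It follows that $n^{-1-\alpha}\mathcal M_{\lfloor n^2t\rfloor}$ and its predictable bracket converge in law, jointly with the walk and locally uniformly, to
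\[
N_t:=\frac12\int_\bR\sgn(X_t-y)(L_t^y)^\alpha\dd y\qquad\text{and}\qquad\int_0^tH_s^{2\alpha}\dd s .
\]
If we stop when the range or a crossing number exceeds $Cn$, the rescaled martingales have jumps $O(1/n)$ and bounded moments of all orders. So the martingale property passes to the limit. Thus $N$ is a continuous local martingale in the filtration of $X$, with bracket $\int_0^tH_s^{2\alpha}\dd s$.

By \eqref{eq:occ}, $H_s>0$ for a.e.\ $s$. L\'evy's characterization shows that $B:=\int H^{-\alpha}\dd N$ is a Brownian motion, and $N=\int H^\alpha\dd B$. This is \eqref{eq:main} with $\rho(\ell)=\ell^\alpha$ and $f=g=0$. Since $\rho'$ never vanishes on $(0,\infty)$, the remaining assertions follow from Theorem~\ref{thm:rate} and the proof of Theorem~\ref{thm:main}(ii). \qed

\end{document}
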